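\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
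\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title[Valuations of $v$-adic multiple zeta values]{Sharp bounds for the valuations of $v$-adic multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R58, 11M32}

\begin{abstract}
We find the optimal lower bound, in terms of the weight, for the valuations of the $v$-adic multiple zeta values (MZVs) of Chang and Mishiba over $\FF_q[\theta]$. In weights larger than $q$, apart from one geometric progression in characteristic $2$ that we treat separately, we also find all indices attaining the bound. Chen proved that the $v$-adic MZVs of weight $w$ are integral when $w\le q^{\deg v}$. We show that they are all integral exactly when $w\le q^{1+\deg v}$, the inequality being strict if $\deg v=1$ and $q>2$. In contrast with the $p$-adic case, the proportion of integral values among the $v$-adic MZVs of weight $w$ tends to $0$ as $w\to\infty$.
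\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical multiple zeta values}
An \emph{index} is a tuple $\fs=(s_1,\dots,s_r)$ of positive integers. Its \emph{weight} is $\wt(\fs):=s_1+\dots+s_r$, its \emph{depth} is $\dep(\fs):=r$, and its \emph{height} $\height(\fs)$ is the number of entries larger than $1$. When $s_1\ge2$, the series
$$\zeta(\fs):=\sum_{n_1>\dots>n_r\ge1}\frac1{n_1^{s_1}\cdots n_r^{s_r}}$$
defines a real multiple zeta value (MZV). Furusho \cite{F04} constructed $p$-adic counterparts $\zeta(\fs)_p$ by Coleman integration. The following theorem of Akagi--Hirose--Yasuda and Chatzistamatiou controls their size.

\begin{theorem}[\cite{AHY,Cha17}]\label{T:padic}
The value $\zeta(\fs)_p$ belongs to the ideal of $\ZZ_p$ generated by the $p^n/n!$ with $n\ge\wt(\fs)$. Thus it is always integral, and its valuation is at least $\wt(\fs)$ for almost all $p$.
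\end{theorem}

This article determines what remains of these two conclusions over function fields.

\subsection{Multiple zeta values in positive characteristic}
Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$ and $k:=\FF_q(\theta)$. Thakur \cite{T04} attached to each index the $\infty$-adic MZV
$$\zeta_A(\fs):=\sum\frac1{a_1^{s_1}\cdots a_r^{s_r}}\in\FF_q(\!(1/\theta)\!),$$
summed over monic $a_i\in A$ with $\deg a_1>\dots>\deg a_r$. Let $v\in A$ be monic and irreducible, let $A_v\subset k_v$ be the completions at $v$, and put $q_v:=q^{\deg v}$. Chang and Mishiba \cite{CM19,CM21} wrote $\zeta_A(\fs)$ in terms of Carlitz multiple star polylogarithms (CMSPLs), continued these functions $v$-adically, and so defined the $v$-adic MZV $\zeta_A(\fs)_v\in k_v$. Chen obtained the first analogue of Theorem~\ref{T:padic}.

\begin{theorem}[\cite{Che23}]\label{T:Chen}
Let $\fs$ have weight $w$, and put $B_{w,v}:=\min_{m\ge0}\{q_v^m-mw\}$. Then
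$$\ord_v(\zeta_A(\fs)_v)\ge B_{w,v}-\frac{w-\dep(\fs)-\height(\fs)}{q_v-1},$$
and $\zeta_A(\fs)_v\in A_v$ whenever $w\le q_v$.
\end{theorem}

Some restriction on the weight is needed. For $q=2$, a computation of Mishiba reported in \cite{Che23} gives $\zeta_A(4,1)_\theta=\theta^{-3}+\theta^2+O(\theta^7)$. Later work has dealt with the product of $v$-adic MZVs \cite{CCM22}, with their transcendence and weight grading \cite{CheABP,Ts26b}, and with the algebraic independence of $v$-adic polylogarithms \cite{Ma26}. To our knowledge, Theorem~\ref{T:Chen} has remained the best estimate for their valuations.

\subsection{Outline and main results}
Section 2 collects the facts we need on power sums and recalls the definition of $\zeta_A(\fs)_v$.

In Section 3 we expand $\zeta_A(\fs)_v$ in a rapidly convergent series. Theorem~\ref{T:Chen} is proved by estimating each CMSPL separately, and for general CMSPLs the bound $B_{w,v}$ is attained (Remark~\ref{R:compare}). We therefore work with power sums. Using Chen's formula for the logarithms of the relevant $t$-modules, we show that $\zeta_A(\fs)_v$ is the constant term in the $v$-adic asymptotic expansion of the partial sums of Thakur's series. We then remove the divergent terms by dividing by a model that is periodic up to scaling. The idea of recovering $p$-adic MZVs from truncated sums is familiar from Jarossay's work \cite{J20}. The division is a form of Dwork's trick, as used for local shtukas in \cite{HK20}.

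Section 4 contains the optimal bound. Put $\delta_v:=1$ if $\deg v=1$ and $\delta_v:=0$ otherwise, and define
$$C_{w,v}:=\min_{m\ge0}\{q\cdot q_v^m-mw\}-\delta_v.$$
We call a weight $w$ \emph{exceptional} if $p=2$ and $w=q\cdot q_v^m(q_v-1)$ for some $m\ge0$. The main theorem, proved as Theorem~\ref{T:main}, reads as follows.

\begin{theorem}\label{T:intro}
Let $\fs=(s_1,\dots,s_r)$ have weight $w$. Then
$$\ord_v(\zeta_A(\fs)_v)\ge\min\{w,C_{w,v}\}.$$
If $w>q-\delta_v$ and $w$ is not exceptional, then the right-hand side is $C_{w,v}$, and equality holds if and only if $s_r<q$ and $p\nmid s_r$.
\end{theorem}

In these weights the theorem gives the exact valuation of at least half of all $v$-adic MZVs, namely those with $s_r=1$. For such an index of weight $w>q$, the valuation equals $q$ at almost all places. The second conclusion of Theorem~\ref{T:padic} is therefore false over $A$.

We go on to compute
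$$\mu_v(w):=\min\{\ord_v(\zeta_A(\fs)_v)\mid\wt(\fs)=w\}$$
in the small and exceptional weights (Proposition~\ref{P:small} and Theorem~\ref{T:exceptional}). This yields a closed formula for $\mu_v(w)$ for all $q$, $v$ and $w$, with one reservation. If $q>2$ and $v$ is a Wieferich prime for the Carlitz module, we have no closed formula for $\mu_v(1),\dots,\mu_v(q)$, and our formula in the exceptional weights involves these numbers. The integrality criterion (Corollary~\ref{C:integral}) holds at every place.

\begin{corollary}
All $v$-adic MZVs of weight $w$ lie in $A_v$ if and only if $w\le q\cdot q_v-\delta_v$ or $(q_v,w)=(2,4)$.
\end{corollary}

In Section 5 we prove that almost every index comes close to the bound (Theorem~\ref{T:typical}). In particular, for each $v$, the proportion of indices of weight $w$ with $\zeta_A(\fs)_v\in A_v$ tends to $0$ as $w\to\infty$.

\section{Preliminaries}

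\subsection{Notations}
The place $v$ is fixed throughout.
\begin{itemize}
\setlength{\leftskip}{0.8cm}
\item[$d$] $:=\deg v$, so that $q_v=q^d$.
\item[$\omega$] $:=$ the element of $\FF_{q_v}\subset A_v$ congruent to $\theta$ modulo $v$.
\item[$\pi$] $:=\theta-\omega$, a uniformizer of $A_v$.
\item[{$[j]$}] $:=\theta^{q^j}-\theta$.
\item[$D_j$] $:=[j]D_{j-1}^q$, with $D_0:=1$.
\item[$L_j$] $:=-[j]L_{j-1}$, with $L_0:=1$.
\item[$e_n$] $:=q^{n+1}-1$ if $d\mid n+1$, and $q^{n+1}$ otherwise ($n\ge0$).
\item[$f_m$] $:=\min\{e_{md},\,e_{md+1}-e_{md}\}$.
\item[$c_m(w)$] $:=e_{md}-mw=q\cdot q_v^m-\delta_v-mw$.
\item[$W_m$] $:=q\cdot q_v^m(q_v-1)$.
\item[$\eta_m$] $:=\pi^{q\cdot q_v^m}/[1]$, an element of valuation $e_{md}$.
\end{itemize}
We write $O(v^N)$ for an element of valuation at least $N$, and $M^{(n)}$ for the matrix obtained from $M$ by raising the entries to the power $q^n$. The concatenation of indices $\fa$ and $\fb$, possibly empty, is denoted by $\fa\fb$.

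We have $v=\prod_{j=1}^d(\theta-\omega^{q^j})$. For $j\ge1$, both $[j]$ and $\theta-\omega^{q^j}$ have valuation $1$ if $d\mid j$ and are units otherwise. Hence $\ord_v(L_n)=\lfloor n/d\rfloor$. The sequence $(e_n)$ is strictly increasing. We have $f_m=e_{md}$ unless $q=d=2$, in which case $f_m=e_{md}-1$. In all cases $f_m\ge2^m$. Finally, $C_{w,v}=\min_mc_m(w)$ and
\begin{equation}\label{E:convex}
c_{m+1}(w)-c_m(w)=W_m-w.
\end{equation}
In particular $C_{w,v}=q-\delta_v$ for $w\le W_0$, and $W_0\ge q$.

\subsection{Power sums}
Let $S_n(s)$ be the sum of $a^{-s}$ over the monic $a\in A$ of degree $n$, and put
$$S_{<n}(\fs):=\sum_{n>n_1>\dots>n_r\ge0}S_{n_1}(s_1)\cdots S_{n_r}(s_r).$$
Define polynomials $\gamma_j,h_s\in k[Y]$ by
\begin{equation}\label{E:h}
\gamma_j(Y):=\frac1{D_j}\prod_{i=0}^{j-1}(\theta^{q^j}-Y^{q^i}),\qquad
\sum_{s\ge1}h_s(Y)z^{s-1}:=\Big(1-\sum_{j\ge0}\gamma_j(Y)z^{q^j}\Big)^{-1}.
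\end{equation}
Then $\gamma_0=1$, $h_s=1$ for $s\le q$, and
\begin{equation}\label{E:gamma}
[j]\,\gamma_j(Y)=(\theta^{q^j}-Y)\,\gamma_{j-1}(Y)^q\qquad(j\ge1).
\end{equation}
By a formula of Carlitz (see \cite[\S3.1]{Go96}),
$$\prod_{a\text{ monic},\ \deg a=n}\Big(1-\frac za\Big)=1-\sum_{j=0}^n\frac{z^{q^j}}{D_jL_{n-j}^{q^j}}=1-\sum_{j\ge0}\gamma_j(\theta^{q^{n+1}})\Big(\frac z{L_n}\Big)^{q^j}.$$
Logarithmic differentiation gives
\begin{equation}\label{E:S}
S_n(s)=h_s(\theta^{q^{n+1}})/L_n^s.
\end{equation}
We also recall from \cite{AT90} that the Anderson--Thakur polynomials $H_{s-1}=\sum_ju_{s,j}t^j\in A[t]$ and the Carlitz factorials $\Gamma_s\in A$ satisfy
\begin{equation}\label{E:AT}
\Gamma_sS_n(s)=\sum_j\theta^j\,u_{s,j}^{q^n}/L_n^s\qquad(n\ge0).
\end{equation}

\subsection{The definition of Chang and Mishiba}\label{S:def}
Let $\fs\in\NN^r$ and $\bu\in A^r$, and put $w_\ell:=s_1+\dots+s_\ell$. In \cite{CM19}, the reversals of $\fs$ and $\bu$ give rise to a $t$-module $G$, with action $\rho_t=\theta I+N+E\tau$, and to a point $\bv\in G(A)$. We need the following properties. The coordinates form $r$ blocks, which we label so that block $\ell$ has size $w_\ell$. The matrix $E$ has entries in $A$. The matrix $N$ has entries in $\FF_p$, and the last row of each of its blocks is zero. In block $\ell$, the last entry of $\bv$ is $(-1)^{\ell-1}u_1\cdots u_\ell$ and the others vanish.

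Write the last coordinate of block $r$ of $\log_G(\bx)$ as $\sum_{n\ge0}\lambda_n\bx^{(n)}$, with row vectors $\lambda_n$. Chen \cite[\S3.2]{Che23}, extending \cite[Prop.~3.2.1]{CM19}, showed that the $j$-th entry of $\lambda_n$ in block $\ell$ is
\begin{equation}\label{E:lambda}
(-1)^{r-\ell}\,\frac{(-[n])^{w_\ell-j}}{L_n^{w_\ell}}\sum_{n>n_{\ell+1}\ge\dots\ge n_r\ge0}\ \prod_{i=\ell+1}^r\frac{u_i^{q^{n_i}}}{L_{n_i}^{s_i}},
\end{equation}
the sum being $1$ when $\ell=r$. By \cite[Prop.~4.1.1]{CM19}, there is a nonzero $a\in\FF_q[t]$ with $\rho_a(\bv)\equiv0\pmod v$. The $v$-adic CMSPL is
$$\Li^\star_\fs(\bu)_v:=\frac{(-1)^{r-1}}{a(\theta)}\sum_{n\ge0}\lambda_n\,\rho_a(\bv)^{(n)}.$$
The $v$-adic MZV \cite[Def.~6.1.1]{CM21} is
\begin{equation}\label{E:def}
\zeta_A(\fs)_v:=\frac1{\Gamma_{s_1}\cdots\Gamma_{s_r}}\sum_{j_1,\dots,j_r}\theta^{j_1+\dots+j_r}\sum_{(\fs',\bu')}(-1)^{r-\dep(\fs')}\Li^\star_{\fs'}(\bu')_v.
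\end{equation}
The inner sum runs over the $2^{r-1}$ ways of merging adjacent entries of $\fs$ by addition, and the corresponding entries of $(u_{s_1,j_1},\dots,u_{s_r,j_r})$ by multiplication.

By \cite[Thm.~1.2.3]{CCM22}, a product of $v$-adic MZVs of weights $w$ and $w'$ is an $\FF_p$-linear combination of $v$-adic MZVs of weight $w+w'$. Therefore
\begin{equation}\label{E:subadd}
\mu_v(w+w')\le\mu_v(w)+\mu_v(w').
\end{equation}

\section{A series for $v$-adic multiple zeta values}
We first express $\zeta_A(\fs)_v$ through the partial sums $S_{<n}(\fs)$. After approximating the power sums by geometric sequences, we turn this expression into a convergent series.

\subsection{Formulation through regularized sums}
Call a sequence $(a_n)_{n\ge0}$ in $k_v$ \emph{negligible} if $\ord_v(a_n)/n\to\infty$. Call it \emph{geometric of weight} $i\in\ZZ_{\ge0}$ if $a_{n+d}=v^{-i}a_n$ for all $n$. We extend geometric sequences to $n\in\ZZ$ by the same rule. Let $\cR$ be the space spanned by the negligible and the geometric sequences. Let $\cI$ be the subspace spanned by the negligible sequences and the geometric sequences of positive weight. Then $\cR$ is a ring, $\cI$ is an ideal, and both are stable under shifts of $n$.

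The ideal $\cI$ contains no nonzero constant. Indeed, let $\sigma$ be the shift by $d$. For large $M$, the operator $\prod_{i=1}^M(\sigma-v^{-i})$ makes a given element of $\cI$ negligible, whereas it multiplies constants by a nonzero scalar.

For $(a_n)\in\cI$ there is thus at most one $\Reg(a_n)\in k_v$ such that
$$\Big(\sum_{0\le i<n}a_i-\Reg(a_n)\Big)_n\in\cI.$$
This \emph{regularized sum} exists. It is the ordinary sum if $(a_n)$ is negligible, and it is $-\sum_{i<0}a_i$ if $(a_n)$ is geometric of positive weight. In particular, the partial sums of an element of $\cI$ form an element of $\cR$.

For $x\in A_v$ we have $(x^{q^n})\in\cR$, because $A_v=\FF_{q_v}+vA_v$. To treat $1/L_n$, put
\begin{equation}\label{E:Lambda}
\Lambda_n:=\prod_{j>n}\frac{\theta-\theta^{q^j}}{\theta-\omega^{q^j}}=\prod_{j>n}\Big(1-\frac{\pi^{q^j}}{\theta-\omega^{q^j}}\Big),\qquad y_n:=\frac1{L_n\Lambda_n}.
\end{equation}
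(Similar products serve as $v$-adic Carlitz periods in \cite{CheABP,Ts26b}.) The fraction $\pi^{q^j}/(\theta-\omega^{q^j})$ has valuation $e_{j-1}$, so $\ord_v(\Lambda_n-1)=e_n$. Since $y_n=(\theta-\omega^{q^{n+1}})y_{n+1}$, the sequence $(y_n)$ is geometric of weight $1$. Hence $(1/L_n)=(y_n\Lambda_n)\in\cI$.

\begin{proposition}\label{P:reg}
For every nonempty index $\fs$, we have $(S_{<n}(\fs)-\zeta_A(\fs)_v)_n\in\cI$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{S:def}. By induction on the number of summation variables, the sum in \eqref{E:lambda} lies in $\cR$ as a function of $n$. The entries of $(\lambda_n)$ therefore lie in $\cI$, and we obtain an $\FF_q$-linear map
$$\mathcal L:G(A_v)\to k_v,\qquad \mathcal L(\bx):=\Reg(\lambda_n\bx^{(n)}).$$
The identity $\log_G\circ\rho_t=(\theta I+N)\log_G$ gives $\lambda_n(\theta^{q^n}I+N)+\lambda_{n-1}E^{(n-1)}=\theta\lambda_n$, where the second term is absent for $n=0$. Consequently
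$$\sum_{i=0}^n\big(\lambda_i\,\rho_t(\bx)^{(i)}-\theta\lambda_i\bx^{(i)}\big)=\lambda_nE^{(n)}\bx^{(n+1)}.$$
The right-hand side lies in $\cI$, so $\mathcal L(\rho_t(\bx))=\theta\mathcal L(\bx)$. If $\bx\equiv0\pmod v$, then $(\lambda_n\bx^{(n)})$ is negligible and $\mathcal L(\bx)$ is its ordinary sum. Taking $\bx=\rho_a(\bv)$, we get $\Li^\star_\fs(\bu)_v=(-1)^{r-1}\mathcal L(\bv)$. By \eqref{E:lambda}, this says that
$$\Li^\star_\fs(\bu)_v=\Reg\Big(\sum_{n=n_1\ge\dots\ge n_r\ge0}\ \prod_{i=1}^r\frac{u_i^{q^{n_i}}}{L_{n_i}^{s_i}}\Big),$$
where block $\ell$ contributes the terms with $n_1=\dots=n_\ell>n_{\ell+1}$.

Substitute this in \eqref{E:def}. By inclusion and exclusion, the inner sum of \eqref{E:def} replaces the weak inequalities by strict ones. Then \eqref{E:AT} gives $\zeta_A(\fs)_v=\Reg(S_{<n+1}(\fs)-S_{<n}(\fs))$, as required.
\end{proof}

\subsection{Approximation of power sums}
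In view of \eqref{E:S}, we define
$$T_n(s):=h_s(\omega^{q^{n+1}})\,y_n^s\quad(n\in\ZZ),\qquad\Delta_n(s):=S_n(s)-T_n(s)\quad(n\ge0).$$
The sequence $(T_n(s))_n$ is geometric of weight $s$.

\begin{lemma}\label{L:approx}
Let $s\in\NN$.
\begin{enumerate}
\item Both $S_n(s)$ and $T_n(s)$ have valuation at least $-s\lfloor n/d\rfloor$, and
$$\ord_v(\Delta_n(s))\ge e_n-s\lfloor n/d\rfloor.$$
\item There is $\kappa(s)\in A_v$, with $\kappa(s)\equiv\min\{s,q\}\pmod v$, such that
$$\Delta_{md}(s)=\eta_mv^{-ms}\big(\kappa(s)+O(v^{f_m})\big)\quad\text{for all }m\ge0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $n\ge0$. Put $Y:=\theta^{q^{n+1}}$ and $Y_0:=\omega^{q^{n+1}}$, so that $Y-Y_0=\pi^{q^{n+1}}$ and
\begin{equation}\label{E:Delta}
\Delta_n(s)=y_n^s\big(h_s(Y)(\Lambda_n^s-1)+h_s(Y)-h_s(Y_0)\big).
\end{equation}

(1) Choose $b\in\{1,\dots,d\}$ with $b\equiv n+1\pmod d$, and let $X$ be $Y$ or $Y_0$. For $j<b$ we have $\gamma_j(X)\in A_v$, as $D_j$ is a unit. Since $\ord_v(\theta^{q^b}-X)\ge q^b\ge2$, the recursion \eqref{E:gamma} gives $\gamma_b(X)\in vA_v$, and then $\gamma_j(X)\in vA_v$ for all $j\ge b$. So $h_s(X)\in A_v$, which proves the first claim.

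Put $\phi_j:=\gamma_j(Y)-\gamma_j(Y_0)$. Then $\phi_0=0$ and
\begin{equation}\label{E:phi}
\phi_j=-\frac{\pi^{q^{n+1}}\gamma_{j-1}(Y_0)^q}{[j]}+\frac{(\theta^{q^j}-Y)\,\phi_{j-1}^q}{[j]}.
\end{equation}
The first term has valuation at least $q^{n+1}$ unless $j=b=d$. In that case it has valuation at least $q^{n+1}-1=e_n$. Since $qe_n-1\ge e_n$, induction gives $\phi_j=O(v^{e_n})$ for all $j$. Hence $h_s(Y)-h_s(Y_0)=O(v^{e_n})$, and \eqref{E:Delta} proves the second claim.

(2) Let $n=md$, $e:=e_n$ and $f:=f_m\le e$. Now $b=1$, and $Y_0=\omega^q$ does not depend on $m$. The first term of \eqref{E:phi} is $\eta_m\beta_j$, where
$$\beta_j:=-[1]\gamma_{j-1}(\omega^q)^q/[j].$$
We have $\beta_1=-1$ and $\beta_j\in vA_v$ for $j\ge2$.

We check by induction that the second term of \eqref{E:phi} is $O(v^{e+f})$. If $d\nmid j$ or $d=1$, then $(\theta^{q^j}-Y)/[j]$ is integral, so the valuation is at least $qe$. If $j\ge3$, the induction hypothesis gives $\ord_v(\phi_{j-1})\ge e+1$, so the valuation is at least $q(e+1)-1$. There remains the case $j=d=2$, where the valuation is at least $qe-1=e_{n+1}\ge e+f$. Thus $\phi_j=\eta_m(\beta_j+O(v^f))$ for all $j\ge1$.

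It follows from \eqref{E:h} that, coefficientwise,
$$\sum_{s\ge1}\big(h_s(Y)-h_s(Y_0)\big)z^{s-1}=\eta_m\left(\frac{\sum_{j\ge1}\beta_jz^{q^j}}{\big(1-\sum_{j\ge0}\gamma_j(\omega^q)z^{q^j}\big)^2}+O(v^f)\right).$$
The fraction is independent of $m$ and is congruent to $-z^q/(1-z)^2$ modulo $v$. Its coefficient of $z^{s-1}$, which we call $\psi_s$, is therefore congruent to $-\max\{s-q,0\}$. Likewise $h_s(\omega^q)\equiv1\pmod v$. By \eqref{E:Lambda},
$$\Lambda_n^s-1=\eta_m\big(s\alpha+O(v^f)\big),\qquad\alpha:=\frac{\theta-\theta^q}{\theta-\omega^q}\equiv1\pmod v.$$
Finally, $y_n=v^{-m}y_0$ with $y_0\equiv1\pmod v$. So \eqref{E:Delta} gives the assertion with $\kappa(s):=y_0^s(s\alpha h_s(\omega^q)+\psi_s)$.
\end{proof}

\subsection{The series expansion}
We work with power series over $k_v$ in noncommuting variables $z_1,z_2,\dots$, and write $F(\fs)$ for the coefficient of $z_{s_1}\cdots z_{s_r}$ in $F$. Put
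\begin{align*}
\bS_n&:=1+\sum_sS_n(s)z_s,&\bS_{<n}&:=\bS_{n-1}\cdots\bS_1\bS_0&&(n\ge0),\\
\bT_n&:=1+\sum_sT_n(s)z_s,&\bT_{<n}&:=\bT_{n-1}\bT_{n-2}\bT_{n-3}\cdots&&(n\in\ZZ).
\end{align*}
The infinite product converges coefficientwise, and $\bS_{<n}(\fs)=S_{<n}(\fs)$. As functions of $n$, the coefficients $\bT_{<n}(\fs)$ and $\bT_{<n}^{-1}(\fs)$ are geometric of weight $\wt(\fs)$.

For $m\in\ZZ$, let $\cO_m$ be the ring of series $F$ with $\ord_v(F(\fs))\ge-m\wt(\fs)$ for all $\fs$. Its elements with constant term $1$ are invertible in $\cO_m$. Lemma~\ref{L:approx} gives
\begin{equation}\label{E:Om}
\bS_{<n},\ \bT_{<n},\ \bT_{<n}^{-1}\in\cO_m\qquad\text{for }n\le(m+1)d.
\end{equation}
We define
$$Z_m:=\bT_{<md}^{-1}\,\bS_{<md}\quad(m\ge0),\qquad K:=\bT_{<1}^{-1}\Big(\sum_s\kappa(s)z_s\Big)\bT_{<0}\in\cO_0.$$
Modulo $v$ we have $\bT_{<0}\equiv1$ and $\bT_0\equiv\bS_0=1+\sum_sz_s$. Hence
\begin{equation}\label{E:K}
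K(s_1,\dots,s_r)\equiv(-1)^{r-1}\min\{s_r,q\}\pmod v.
\end{equation}

\begin{theorem}\label{T:series}
Let $\fs$ be an index of weight $w\ge1$, and let $m\ge0$.
\begin{enumerate}
\item We have $\ord_v(Z_0(\fs))\ge w$ and $\lim_{m\to\infty}Z_m(\fs)=\zeta_A(\fs)_v$.
\item We have
$$Z_{m+1}(\fs)-Z_m(\fs)=\frac{\eta_m}{v^{mw}}\Big(K(\fs)+\sum_{\fs=\fa\fb,\ \fb\ne\varnothing}K(\fa)\,v^{m\wt(\fb)}Z_m(\fb)+O(v^{f_m})\Big),$$
and this difference has valuation at least $c_m(w)$.
\item For $1\le i\le w$, we have $\ord_v(v^{mw}Z_m(\fs))\ge mi+\min\{i,C_{i,v}\}$. In particular, this valuation is at least $m+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{E:Om} we have $Z_m\in\cO_{m-1}$, which gives the bound for $Z_0$. Put $\bR_n:=\bT_{<n}^{-1}\bS_{<n}$, so that $Z_m=\bR_{md}$. Then
\begin{equation}\label{E:telescope}
\bR_{n+1}-\bR_n=\bT_{<n+1}^{-1}(\bS_n-\bT_n)\,\bS_{<n}.
\end{equation}
Lemma~\ref{L:approx}(1) and \eqref{E:Om} show that
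\begin{equation}\label{E:step}
\ord_v\big(\bR_{n+1}(\fs)-\bR_n(\fs)\big)\ge e_n-w\lfloor n/d\rfloor.
\end{equation}
So $\bR_n(\fs)$ converges, and it differs from its limit by a negligible sequence. On the other hand,
$$\bR_n(\fs)-S_{<n}(\fs)=\sum_{\fs=\fa\fb,\ \fa\ne\varnothing}\bT_{<n}^{-1}(\fa)\,\bS_{<n}(\fb)$$
lies in $\cI$. By Proposition~\ref{P:reg}, the limit differs from $\zeta_A(\fs)_v$ by a constant in $\cI$, which must be zero. This proves (1).

For $n=md$, the right-hand side of \eqref{E:telescope} is $FZ_m$, where $F:=\bT_{<n+1}^{-1}(\bS_n-\bT_n)\bT_{<n}$. Since the coefficients of $\bT_{<n}^{\pm1}$ are geometric, Lemma~\ref{L:approx}(2) gives
$$F(\fa)=\eta_mv^{-m\wt(\fa)}\big(K(\fa)+O(v^{f_m})\big).$$
Every $v^{m\wt(\fb)}Z_m(\fb)$ is integral, so $(FZ_m)(\fs)$ has the form stated in (2), with an integral bracket. By \eqref{E:step}, the steps with $md<n<(m+1)d$ have valuation at least $c_m(w)+f_m$. They are absorbed by the error term, and (2) follows.

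By (1) and (2), the valuation of $v^{mw}Z_m(\fs)$ is at least the minimum of $(m+1)w$ and the numbers $e_{ld}+(m-l)w$ for $0\le l<m$. Each of these increases with $w$, so we may replace $w$ by $i$. This gives (3). The last claim is the case $i=1$, as $C_{1,v}=q-\delta_v\ge1$.
\end{proof}

\section{Valuations of $v$-adic multiple zeta values}
We now read off the leading term of the series in Theorem~\ref{T:series}. We then treat the small and exceptional weights, and deduce the criterion for integrality.

\subsection{Main result and examples}
Put $\xi_w:=\sum_{m\ge0}\eta_mv^{-mw}$.

\begin{theorem}\label{T:main}
Let $\fs=(s_1,\dots,s_r)$ have weight $w$. Then $\ord_v(\zeta_A(\fs)_v)\ge\min\{w,C_{w,v}\}$. If $w>q-\delta_v$, then $C_{w,v}<w$ and
\begin{equation}\label{E:leading}
\zeta_A(\fs)_v=(-1)^{r-1}\min\{s_r,q\}\,\xi_w+O(v^{C_{w,v}+1}).
\end{equation}
Moreover, $\ord_v(\xi_w)\ge C_{w,v}$, with equality if and only if $w$ is not exceptional. Hence, for non-exceptional $w>q-\delta_v$,
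$$\ord_v(\zeta_A(\fs)_v)=C_{w,v}\iff s_r<q\text{ and }p\nmid s_r.$$
\end{theorem}

\begin{proof}
We have $\zeta_A(\fs)_v=Z_0(\fs)+\sum_{m\ge0}(Z_{m+1}(\fs)-Z_m(\fs))$, so parts (1) and (2) of Theorem~\ref{T:series} give the lower bound. Suppose that $w>q-\delta_v$. Then $C_{w,v}\le c_0(w)<w$, so $Z_0(\fs)=O(v^{C_{w,v}+1})$. By part (3), the bracket in part (2) is congruent to $K(\fs)$ modulo $v$. Now \eqref{E:leading} follows from \eqref{E:K}.

The $m$-th term of $\xi_w$ has valuation $c_m(w)$. By \eqref{E:convex}, the least valuation occurs only once unless $w=W_m$ for some $m$. In that case it occurs exactly at $m$ and $m+1$, and the ratio of the two terms is
\begin{equation}\label{E:ratio}
\frac{\eta_{m+1}}{\eta_mv^w}=\big((\pi/v)^{q_v-1}\big)^{q\cdot q_v^m}=1+O(v^{q\cdot q_v^m}).
\end{equation}
Their sum thus has valuation $C_{w,v}$ if and only if $p\ne2$. The last assertion follows because $p\nmid\min\{s_r,q\}$ exactly when $s_r<q$ and $p\nmid s_r$.
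\end{proof}

\begin{corollary}\label{C:almostall}
Let $\fs$ have weight $w$. Suppose that $\deg v\ge2$ and $q(q_v-1)>w$, as is the case for almost all $v$. Then $\ord_v(\zeta_A(\fs)_v)\ge\min\{w,q\}$. If $w>q$, then $\ord_v(\zeta_A(\fs)_v)=q$ if and only if $s_r<q$ and $p\nmid s_r$.
\end{corollary}

\begin{proof}
Since $w<W_0$, the weight is not exceptional and $C_{w,v}=q$.
\end{proof}

\begin{remark}\label{R:compare}
We always have $\min\{w,C_{w,v}\}\ge B_{w,v}$. The improvement is special to MZVs: the CMSPL $\Li_w^\star(v)_v=\sum_nv^{q^n}/L_n^w$ has valuation exactly $B_{w,v}$ whenever the minimum defining $B_{w,v}$ occurs only once.

Any index whose height is less than its depth can be reordered so as to end in $1$. So, in a non-exceptional weight $w>q$, our bound is attained for every possible depth $r\ge2$ and height less than $r$.
\end{remark}

\begin{example}
Let $q=2$, $v=\theta$ and $w=5$. The numbers $c_m(5)$ are $1,-2,-3,0,\dots$, so $C_{5,\theta}=-3$. The eight values of weight $5$ with $s_r=1$ have valuation $-3$, and the other eight have larger valuation. This agrees with Mishiba's computation of $\zeta_A(4,1)_\theta$, for which Theorem~\ref{T:Chen} gives the bound $-9$.
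\end{example}

\subsection{Small weights}
We say that $v$ is a \emph{Wieferich prime} if $\sum_{n=0}^{d-1}1/L_n\equiv0\pmod v$. This is equivalent to Thakur's definition in terms of the Carlitz module, and the connection with the $v$-adic zeta value at $1$ is also due to him \cite{T15}. A prime of degree one is never a Wieferich prime.

\begin{proposition}\label{P:small}
The following statements hold.
\begin{enumerate}
\item If $\fs$ has weight $w<q-\delta_v$, then
$$\zeta_A(\fs)_v=(-1)^rv^w\sum_{0\le n_1\le\dots\le n_r<d}S_{n_1}(s_1)\cdots S_{n_r}(s_r)+O(v^{w+1}).$$
\item Let $q>2$. If $v$ is not a Wieferich prime, then $\mu_v(w)=w$ for $1\le w\le q-\delta_v$. If $v$ is a Wieferich prime, then $\mu_v(1)>1$.
\item If $q=2$, then $\mu_v(1)=\mu_v(2)=\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $C_{w,v}>w$, so $\zeta_A(\fs)_v=Z_0(\fs)+O(v^{w+1})$. We have $Z_0(\fs)=v^w\bT_{<d}^{-1}(\fs)$ and $\bT_{<d}\equiv\bS_{<d}\pmod v$. It remains to expand $\bS_{<d}^{-1}=\bS_0^{-1}\cdots\bS_{d-1}^{-1}$.

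(2) Part (1) for $\fs=(1)$ shows that $\mu_v(1)=1$ exactly when $v$ is not a Wieferich prime. In that case $\mu_v(w)\le w$ by \eqref{E:subadd}, and Theorem~\ref{T:main} gives the reverse inequality.

(3) For $q=2$, induction on $n$ gives $S_{<n}(1)=[n]^2/([1]L_n)$. It follows that $[1]S_{<n+1}(1,1)=S_{<n}(2)=S_{<n}(1)^2$. All these sequences lie in $\cI$, so the three values vanish by Proposition~\ref{P:reg}.
\end{proof}

The signed sum in (1), reduced modulo $v$, is the $v$-component of a $\star$-inverse finite MZV in the terminology of \cite{Ts26a}. Thus, for $w<q-\delta_v$, the bound $w$ is attained exactly when one of these components is nonzero.

\subsection{Exceptional weights}
In this subsection $p=2$. The weight $q+1$ is odd, so $\mu_v(q+1)=C_{q+1,v}\le q$. Put
$$g_m:=\min_{1\le i\le q+1}\{mi+\mu_v(i)\}.$$
By Theorem~\ref{T:main} and Proposition~\ref{P:small},
\begin{equation}\label{E:g}
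g_m=\begin{cases}m+1&\text{if $q>2$ and $v$ is not a Wieferich prime},\\3m+2-2\delta_v&\text{if }q=2.\end{cases}
\end{equation}
The case $W_m=2$ is covered by Proposition~\ref{P:small}(3).

\begin{theorem}\label{T:exceptional}
Let $p=2$ and $w=W_m>2$. Then $\mu_v(w)=C_{w,v}+g_m$, except in the following four cases:
$$\begin{array}{c|cccc}(q,\deg v,w)&(2,1,4)&(2,1,8)&(2,1,16)&(2,2,6)\\\hline\mu_v(w)&1&-5&-25&3\end{array}$$
\end{theorem}

\begin{proof}
Write $C:=C_{w,v}=c_m(w)=c_{m+1}(w)$, and let $\fs$ have weight $w$. We add the formulas of Theorem~\ref{T:series}(2) for $m$ and $m+1$. By \eqref{E:ratio}, the two terms $K(\fs)$ cancel up to $O(v^{f_m})$. The later terms of the series have valuation at least $c_{m+2}(w)=C+W_{m+1}-W_m\ge C+f_m$. Hence
\begin{equation}\label{E:exc}
\zeta_A(\fs)_v=Z_m(\fs)+\frac{\eta_m}{v^{mw}}\Big(\sum_{l=m}^{m+1}\ \sum_{\fs=\fa\fb,\ \fb\ne\varnothing}K(\fa)\,v^{l\wt(\fb)}Z_l(\fb)+O(v^{f_m})\Big).
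\end{equation}
For $m\ge1$, Theorem~\ref{T:series} and \eqref{E:K} also give
\begin{equation}\label{E:Zm}
\ord_v(Z_m(\fs))\ge c_{m-1}(w)=C+q\cdot q_v^{m-1}(q_v-1)^2,
\end{equation}
with equality if $s_r=1$. We leave the case $(q,d,w)=(2,2,6)$ to the end.

\emph{The lower bound.} We first note that $g_m\le f_m$. For $d=1$ this follows from \eqref{E:g}, since $f_m=q^{m+1}-1$. For $d\ge2$ we have $g_m\le m(q+1)+q$. If $m\ge1$, this is at most $4^mq-1\le f_m$. If $m=0$, it equals $f_0$, because we have excluded $q=d=2$.

Now consider a term of \eqref{E:exc}, and put $i:=\wt(\fb)$. If $i>q$, then $\ord_v(v^{li}Z_l(\fb))\ge l(q+1)+\mu_v(q+1)\ge g_m$ by Theorem~\ref{T:series}(3). If $i\le q$, then $c_j(i)$ is nondecreasing in $j$, so
\begin{equation}\label{E:replace}
v^{li}Z_l(\fb)=v^{li}\zeta_A(\fb)_v+O(v^{e_{ld}}).
\end{equation}
This again has valuation at least $g_m$. Therefore
$$\zeta_A(\fs)_v=Z_m(\fs)+O(v^{C+g_m}).$$
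If $q_v\ge4$, then $Z_m(\fs)=O(v^{C+f_m})$. For $m\ge1$ this follows from \eqref{E:Zm}, and for $m=0$ it follows from $w\ge3q\ge C+f_0$. If $q_v=2$, then $m\ge1$, $g_m=3m$, and the bound in \eqref{E:Zm} is $C+2^m$. For $m=1,2,3$ we have $2^m<3m$, so $\mu_v(w)=c_{m-1}(w)$. This gives the first three entries of the table. For $m\ge4$ we have $2^m>3m$. So $\mu_v(w)\ge C+g_m$ in all cases outside the table.

\emph{The upper bound.} Set $W_{-1}:=q$. Outside the table we have $W_m-W_{m-1}>q+1$. Thus $W_{m-1}<w-i<W_m$ for $1\le i\le q+1$, and Theorem~\ref{T:main} gives $\mu_v(w-i)=c_m(w-i)=C+mi$. By \eqref{E:subadd}, $\mu_v(w)\le C+mi+\mu_v(i)$. Hence $\mu_v(w)\le C+g_m$.

\emph{The case $(q,d,w)=(2,2,6)$.} Here $C=2$, and $\mu_v(6)\ge3$ by Theorem~\ref{T:main}. Take $\fs=(1,2,1,2)$. The term $Z_0(\fs)$ and the steps \eqref{E:step} with $n\ge3$ are $O(v^4)$. So \eqref{E:telescope} gives
$$\zeta_A(\fs)_v=\sum_{n=0}^2\ \sum_{j=4-n}^4\bT_{<n+1}^{-1}(s_1,\dots,s_{j-1})\,\Delta_n(s_j)\,\bS_{<n}(s_{j+1},\dots,s_4)+O(v^4),$$
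where the last factor of each summand is integral. The element $\Delta_n(1)=y_n(\Lambda_n-1)$ has valuation $2,3,7$ for $n=0,1,2$, and $\Delta_n(2)=\Delta_n(1)^2$. The first factor is integral for $n\le1$ and has valuation at least $-4$ for $n=2$. Hence every summand is $O(v^4)$ except possibly $\bT_{<2}^{-1}(1,2)\Delta_1(1)$. Since $v=\theta^2+\theta+1$, we have $y_0\equiv y_1\equiv1$, and so $\bT_{<2}^{-1}(1,2)\equiv3\equiv1\pmod v$. Thus $\ord_v(\zeta_A(\fs)_v)=3$.
\end{proof}

\subsection{The criterion for integrality}

\begin{corollary}\label{C:integral}
We have $\mu_v(w)\ge0$ if and only if $w\le q\cdot q_v-\delta_v$ or $(q_v,w)=(2,4)$. In particular, all MZVs of weight $w$ are integral at all finite places if and only if $w<q^2$ or $(q,w)=(2,4)$.
\end{corollary}

\begin{proof}
Suppose that $w\le q\cdot q_v-\delta_v$. Then $c_0(w)>0$, and $c_m(w)\ge0$ for $m\ge1$ because $q_v^{m-1}\ge m$. So $\mu_v(w)\ge0$.

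Suppose that $w>q\cdot q_v-\delta_v$. Then $C_{w,v}\le c_1(w)<0$, which settles the non-exceptional weights. If $w=W_m$ is exceptional, then $m\ge1$. For $q_v\ge4$, the weight $w/2$ exceeds $q\cdot q_v$ and is not exceptional, so $\mu_v(w)\le2\mu_v(w/2)<0$. For $q_v=2$, we have $\mu_v(4)=1$, while $\mu_v(2^j)\le2^{j-3}\mu_v(8)<0$ for $j\ge3$.
\end{proof}

\section{The valuation at a typical index}
There are $2^{w-1}$ indices of weight $w$. In this section we show that the lower bound is nearly attained by almost all of them.

\subsection{The coefficients of $K$}
If $w>\wt(\ft)$, the proportion of indices of weight $w$ that end with $\ft$ is $2^{-\wt(\ft)}$. This is also the probability that a random sequence $(\dots,x_2,x_1)$ ends with $\ft$, when the $x_i$ are independent and take the value $s\in\NN$ with probability $2^{-s}$. We use this random sequence in both proofs below.

\begin{lemma}\label{L:tight}
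For every $\varepsilon>0$ there is an $M$ such that, for all large $w$, at least $(1-\varepsilon)2^{w-1}$ indices $\fs$ of weight $w$ satisfy $\ord_v(K(\fs))\le M$.
\end{lemma}

\begin{proof}
The elements $\omega^{q^n}$ are conjugate over $k$, and $h_s(\omega^q)$ is a unit. Since $h_s\in k[Y]$, it follows that $T_n(s)\ne0$ for all $n$ and $s$.

The substitution $z_s\mapsto-z_s/T_0(s)$ multiplies all coefficients by units. For this proof we may therefore divide $T_n(s)$ and $\kappa(s)$ by $-T_0(s)$, after which every coefficient of $\bT_0^{-1}$ is $1$. Then $K=\bT_{<0}^{-1}J$, where
$$J(\fs)=\sum_{j=1}^r\kappa(s_j)\,\bT_{<0}(s_{j+1},\dots,s_r).$$
As $\bT_{<0}^{\pm1}\in\cO_{-1}$, we have $J(\fa\fb)=J(\fb)+O(v^{\wt(\fb)})$, and so
$$K(\fs)=J(\fs)\sum_{\fs=\fa\fb}\bT_{<0}^{-1}(\fa)+O(v^w).$$
The sum is congruent to $1$ modulo $v$. It thus suffices to prove the lemma for $J$.

For a nonempty index $\ft=(t_1,t_2,\dots)$, put
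$$T_n(\ft):=\bT_{<n+1}(\ft)-\bT_{<n}(\ft)=T_n(t_1)\,\bT_{<n}(t_2,\dots).$$
This sequence is geometric of weight $\wt(\ft)$, and by induction on the depth it is not identically zero. So $\nu:=\min_{1\le l\le d}\ord_v(T_{-l}(\ft))$ is finite. Define $J_l$ like $J$, with $\bT_{-1}\cdots\bT_{1-l}$ in place of $\bT_{<0}$; this product is empty for $l=1$. The values of $J_l$ are integral. Sorting the terms by the factor $\bT_{-l}$ that supplies the first letter of $\ft$, we get
\begin{equation}\label{E:J}
J(\fx\ft)=J(\ft)+\sum_{l=1}^dT_{-l}(\ft)\,J_l(\fx)+O(v^{\nu+\wt(\ft)}).
\end{equation}

If $\fx=(\dots,x_2,x_1)$ has depth at least $l$, then $J_l(\fx)$ is the sum of
$$\kappa(x_l)\,T_{-1}(x_{l-1})\cdots T_{1-l}(x_1)$$
and a function of $x_1,\dots,x_{l-1}$. Now $\kappa(1)$ is a unit and $\kappa(q)$ is not. Hence the functions $J_0:=1,J_1,\dots,J_d$ are linearly independent on the finite set $\{1,q\}^d$. It follows that there is an $M_0\ge0$ such that
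$$\min_{\fx\in\{1,q\}^d}\ord_v\Big(\sum_{l=0}^da_lJ_l(\fx)\Big)\le M_0+\min_l\ord_v(a_l)\qquad\text{for all }a_0,\dots,a_d\in k_v.$$

Call an index \emph{good} if $\ord_v(J)$ is bounded above on the indices that end with it. By \eqref{E:J}, for each $\ft$ with $\wt(\ft)>M_0$ there is an $\fx\in\{1,q\}^d$ such that $\fx\ft$ is good. Reveal the random sequence $d$ entries at a time. Once the weight exceeds $M_0$, each step produces a good index with conditional probability at least $2^{-qd}$. So the sequence almost surely ends with a good index. Consequently there are finitely many good indices $\ft$, none ending with another, such that $\sum2^{-\wt(\ft)}>1-\varepsilon$. This proves the lemma.
\end{proof}

\subsection{Almost no $v$-adic MZV is integral}

\begin{theorem}\label{T:typical}
For every $\varepsilon>0$ there is an $M$ such that, for all large $w$, at least $(1-\varepsilon)2^{w-1}$ indices $\fs$ of weight $w$ satisfy
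$$0\le\ord_v(\zeta_A(\fs)_v)-C_{w,v}\le\begin{cases}M&\text{if $w$ is not exceptional},\\M\log w&\text{if $w$ is exceptional}.\end{cases}$$
Moreover, $C_{w,v}\sim-w\log_{q_v}w$ as $w\to\infty$. In particular, the proportion of indices of weight $w$ with $\zeta_A(\fs)_v\in A_v$ tends to $0$.
\end{theorem}

\begin{proof}
By \eqref{E:convex}, the minimum of $c_m(w)$ occurs within a bounded distance of $\log_{q_v}w$. This gives the asymptotic formula for $C_{w,v}$. The lower bound is Theorem~\ref{T:main}.

Take $M$ as in Lemma~\ref{L:tight}. For $m\ge M$, Theorem~\ref{T:series} gives
$$Z_{m+1}(\fs)-Z_m(\fs)=\eta_mv^{-mw}\big(K(\fs)+O(v^{M+1})\big).$$
For large $w$, both $w$ and the numbers $c_m(w)$ with $m<M$ exceed $C_{w,v}+M$, by \eqref{E:convex}. Hence
$$\zeta_A(\fs)_v=\xi_wK(\fs)+O(v^{C_{w,v}+M+1}).$$
This proves the theorem for non-exceptional weights, where $\ord_v(\xi_w)=C_{w,v}$.

For the exceptional weights, we first claim that the random sequence almost surely ends with some nonempty $\ft$ such that $\zeta_A(\ft)_v\ne0$. The events that it has a terminal segment of weight $w'$, for $w'=1,2,\dots$, are independent and have probability $1/2$. By the case already proved, the probability that such a segment exists and has vanishing $v$-adic MZV tends to $0$ as $w'\to\infty$ through non-exceptional weights. Using $j$ large weights of this kind, we see that the claim fails with probability at most $2^{-j}$, for every $j$. This proves the claim.

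Taking the shortest such segment, we obtain finitely many indices $\ft$ with $\sum2^{-\wt(\ft)}>1-\varepsilon$ and with the following property: $\zeta_A(\ft)_v\ne0$, while $\zeta_A(\fb)_v=0$ for every nonempty proper terminal segment $\fb$ of $\ft$. None of these indices ends with another. Fix one of them, of weight $i$, and let $\fs=\fx\ft$ have exceptional weight $w=W_m$.

We apply \eqref{E:exc} and let $m\to\infty$. We have $f_m\ge2^m$, and $Z_m(\fs)=O(v^{C_{w,v}+2^m})$ by \eqref{E:Zm}. By Theorem~\ref{T:series}(3), the terms with $\wt(\fb)>i$ have valuation at least $m(i+1)+\min\{i+1,C_{i+1,v}\}$. For the terms with $\wt(\fb)\le i$, the estimate \eqref{E:replace} holds as soon as $W_m\ge i$. Therefore
$$\zeta_A(\fx\ft)_v=\frac{\eta_m}{v^{mw}}\,v^{mi}\big((1+v^i)\,\zeta_A(\ft)_v\,K(\fx)+o(1)\big),$$
uniformly in $\fx$. Apply Lemma~\ref{L:tight} to $\fx$, and note that $m\le\log_2w$. After enlarging $M$, the required bound holds for a proportion at least $(1-\varepsilon)^2$ of the indices. Since $\varepsilon$ is arbitrary, the proof is complete.
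\end{proof}

The second conclusion of Theorem~\ref{T:padic} does survive for some indices. It holds in weight at most $q$ by Corollary~\ref{C:almostall}. It also holds in depth one, where $(1-v^{-s})\zeta_A(s)_v$ is Goss's $v$-adic zeta value \cite{AT90} and hence is integral. For the other indices, Corollary~\ref{C:almostall} shows that it requires $s_r\ge q$ or $p\mid s_r$. We do not know the answer to the following question.

\begin{question}
For which indices $\fs$ is $\ord_v(\zeta_A(\fs)_v)\ge\wt(\fs)$ at almost all places $v$?
\end{question}

\end{document}
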